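\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Floquet Dynamical Decoupling of Collective Spins to Arbitrary Order at Zero Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamical decoupling (DD) with a two-axis drive can remove the two lowest orders of magnetic noise without a bias field. We extend it to every order $N$ and determine the cost. We construct a smooth periodic drive of bounded amplitude and zero mean that protects a spin of any size, or the collective spin of any ensemble, from an arbitrary bounded quantum bath through order $N$. Its period is $N^{O(\log N)}$ times the inverse Rabi frequency. Earlier bounded controls of arbitrary order take exponential time and rely on a finite decoupling group, which rotations cannot supply for a general spin $J\geq3$. We also prove that the new scaling is optimal. For an ensemble of at least $N$ atoms, every global drive of order $N$ turns the spins through a total angle of at least $N^{(1/4-o(1))\log_2N}$, even if a bias and ideal pulses are allowed. The cost of protecting a collective spin is therefore $N^{\Theta(\log N)}$.
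\end{abstract}

\maketitle

{\it Introduction.} A spin that carries quantum information is never fully isolated. Stray fields, nuclear spins and interactions between atoms all destroy its coherence. In an ensemble, the only available control is often a magnetic field that acts on all atoms alike. It is thus important to know how far such a field can suppress noise, and at what cost.

Dynamical decoupling (DD) suppresses noise by averaging it over the motion of the system~\cite{VKL,Zanardi}. With ideal pulses, Uhrig DD cancels the dephasing of a qubit to order $N$ with $N$ pulses~\cite{UDD}. Quadratic DD cancels general noise with $O(N^2)$ pulses, and it extends to individually addressed qubits~\cite{QDD}. If only the terms linear in the coupling are cancelled, $O(N)$ pulses suffice~\cite{KM}. With bounded amplitude, Eulerian and continuous designs remove the lowest order~\cite{Euler}. Xu and Zhang showed that a two-axis Floquet drive removes the two lowest orders at zero bias, in the high-frequency limit~\cite{XZ}. Concatenated dynamically corrected gates reach any order, in a time exponential in $N$~\cite{CDCG}. All the schemes of arbitrary order listed here average over a finite group. For a magnetic drive this is a real restriction: the Platonic groups decouple any spin $J\leq5/2$ at lowest order, but no finite rotation group does so for $J\geq3$~\cite{Platonic}.

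In this letter, we show that Floquet DD at zero bias reaches every order, for every spin, in quasipolynomial time. We first double the order repeatedly with rotations that form no group. We then realize these rotations with a bounded drive, without losing any order. Finally, we prove a matching lower bound for ensembles, which excludes every sequence of polynomial length. All results are analytical.

{\it Floquet DD of order $N$.} We consider $K$ atoms with nonzero spins $\bm s^{(a)}$ and total spin $\bm J$. The states to be protected form the multiplet of largest total spin, with projector $P$. For $K=1$ this is the whole space of a single spin. The Hamiltonian is $\lambda H+\Omega_x(t)J_x+\Omega_y(t)J_y$, where $\lambda$ counts orders and
\begin{equation}
H=H_0+\sum_{a=1}^K\bm b^{(a)}\cdot\bm s^{(a)}+H_2 .
\label{eq:H}
\end{equation}
The components of $\bm b^{(a)}$ are bath operators, which need not commute. The term $H_0$ is \emph{isotropic}, meaning that it commutes with $\bm J$. It contains the bath Hamiltonian and any exchange interactions. The term $H_2$ is a sum of rank-two tensors, such as quadratic Zeeman and dipolar terms. All terms are bounded and time independent, and otherwise arbitrary.

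Let $D(g)$ be the operator of a rotation $g\in SO(3)$, whose overall sign plays no role, and write $X^g=D(g)^\dagger XD(g)$. The drive generates a path $g(t)$ of toggling frames. The propagator of this path is
\begin{equation}
W(\lambda)=\mathcal T e^{-i\lambda\int_0^TH^{g(t)}dt}=\sum_{k\geq0}W_k\lambda^k .
\end{equation}
We say that the drive has \emph{order $N$} if, for every bath and every $H$,
\begin{equation}
W_kP=P\otimes V_k,\qquad 1\leq k\leq N,
\label{eq:order}
\end{equation}
with bath operators $V_k$. The two orders treated in Ref.~\cite{XZ} correspond to $N=2$. The largest multiplet occurs only once, so by Schur's lemma Eq.~\eqref{eq:order} holds whenever $W_1,\dots,W_N$ are isotropic. We prove two statements, in which all implied constants are absolute.

(A) For every $N\geq2$ and $\Omega>0$ there is a smooth two-axis drive of period $T$, with zero mean, $\Omega_x^2+\Omega_y^2\leq\Omega^2$, $g(T)=g(0)$ and
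\begin{equation}
\log_2(\Omega T)\leq35\log_2^2N+O(\log N),
\label{eq:A}
\end{equation}
for which $W_1,\dots,W_N$ are isotropic. The same drive works for all $K$, all spins and all $H$.

(B) Let $K\geq N$, and allow any global drive, including three axes, a bias and ideal pulses. If it satisfies Eq.~\eqref{eq:order} for all $H$ with $H_2=0$, its total rotation angle $\vartheta=\int_0^T|\bm\Omega(t)|dt$ obeys
\begin{equation}
\log_2(\vartheta+2)\geq\tfrac14\log_2^2N-O(\log N\log\log N).
\label{eq:B}
\end{equation}

Since $\vartheta\leq\Omega T$ for a bounded drive, the two bounds agree up to the constant in front of $\log_2^2N$.

{\it Doubling the order.} Suppose for now that a block with propagator $u(\lambda)$ can be run in any frame, and that changing frames is free. An operator $X$ has \emph{rank at most $L$} if $X^g$ is a combination of Wigner functions $\mathcal D^l_{mm'}(g)$ with $l\leq L$. Ranks add under multiplication, so the coefficient $u_k$ of any propagator has rank at most $2k$.

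In the next section we find $M=O(n^4L^{10})$ rotations $g_1,\dots,g_M$ such that
\begin{equation}
\sum_{j=1}^Mj^p\,\mathcal D^l(g_j)=0,\qquad 0\leq p<n,\quad 1\leq l\leq L .
\label{eq:design}
\end{equation}
For $X$ of rank at most $L$, the sum $\sum_jj^pX^{g_j}$ is then a multiple of the Haar average of $X^g$, and hence isotropic. We take $L=4n$.

Assume that $u$ is isotropic below order $n$. Write $u=A+E$, with $A=\sum_{k<n}u_k\lambda^k$ and $E=O(\lambda^n)$. Running the block in the frames $g_j$ gives
\begin{equation}
u^{g_M}\cdots u^{g_1}=A^M+\sum_{j=1}^MA^{M-j}E^{g_j}A^{j-1}+O(\lambda^{2n}).
\label{eq:double}
\end{equation}
Because $A^j=\sum_i\binom ji(A-1)^i$ and $A-1=O(\lambda)$, the coefficient of $\lambda^k$ in $A^j$ is a polynomial in $j$ of degree at most $k$. Below order $2n$, the sum in Eq.~\eqref{eq:double} therefore consists of terms $X\big(\sum_jj^pu_k^{g_j}\big)Y$ with isotropic $X$ and $Y$, $p<n$ and $k<2n$. Each is isotropic by Eq.~\eqref{eq:design}. Thus $M=O(n^{14})$ copies of the block double its order. Dud\'ik and Schulman used a recursion of this kind to build words with equal subsequence counts~\cite{DS}.

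We apply this step for $n=2^i$, where $0\leq i<\nu=\lceil\log_2(N+1)\rceil$, with $M_i$ rotations $g^{(i)}_j$ at level $i$. Starting from an arbitrary $u$, we obtain a product that is isotropic through order $N$. It has $\prod_iM_i\leq2^{7\nu^2+O(\nu)}$ blocks, in the frames
\begin{equation}
G=g^{(0)}_{j_0}g^{(1)}_{j_1}\cdots g^{(\nu-1)}_{j_{\nu-1}},
\label{eq:frames}
\end{equation}
where the indices advance like the digits of a counter, $j_0$ fastest. The rotation $G'G^{-1}$ between consecutive frames depends only on the highest digit that changes and on its value, since all higher factors cancel. Including the return to the first frame, at most $\sum_iM_i=O(2^{14\nu})$ \emph{distinct} rotations are needed.

{\it Rotations with vanishing moments.} Equation~\eqref{eq:design} resembles the moment conditions of Ref.~\cite{KM}, but our time slots are fixed and the rotations vary continuously. We solve it by the fixed-point method developed for spherical designs~\cite{BV}.

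Let $Y_b$, $1\leq b\leq d=O(L^3)$, be a real Haar-orthonormal basis of the Wigner functions, each with a definite $l\in[1,L]$. We measure distance on $SO(3)$ by the rotation angle, so that $-\Delta Y_b=l(l+1)Y_b$. By homogeneity, $\sum_bY_b^2=d$ and $\sum_b|\nabla Y_b|^2\leq2L^2d$ everywhere. Put
\begin{equation}
\kappa=32n^2d,\quad M=100L^4\kappa^2,\quad \rho=1/(L^2\sqrt\kappa).
\end{equation}

Let $Q_0,\dots,Q_{n-1}$ be the orthonormal polynomials of the uniform distribution on $\{1,\dots,M\}$. Markov's inequality gives $|Q'|\leq2n^2\max|Q|/(M-1)$ on $[1,M]$ for any polynomial $Q$ of degree below $n$. Hence $|Q|\geq\frac12\max|Q|$ at $M/8n^2$ or more integers, and $\max Q^2$ is at most $32n^2$ times the mean of $Q^2$. It follows that $\sum_iQ_i(j)^2\leq32n^2$. The vector $\bm e(j,g)$ with components $Q_i(j)Y_b(g)$ thus satisfies $|\bm e|^2\leq\kappa$ and $\sum_c|\nabla e_c|^2\leq2L^2\kappa$.

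Draw $h_1,\dots,h_M$ independently from the Haar measure, and define
\begin{equation}
\bm y=\frac1M\sum_j\bm e(j,h_j),\quad
\Gamma_{cc'}=\frac1M\sum_j(\nabla e_c\cdot\nabla e_{c'})(j,h_j).
\end{equation}
The mean of $\bm y$ is zero, and the mean of $\Gamma$ is diagonal with entries $l(l+1)\geq2$. Independence gives $\mathbb E|\bm y|^2\leq\kappa/M$ and $\mathbb E\|\Gamma-\mathbb E\Gamma\|_{\rm HS}^2\leq4L^4\kappa^2/M=0.04$. By Chebyshev's inequality, we can fix a draw with $\Gamma\geq1$ and $|\bm y|\leq2\sqrt{\kappa/M}=\rho/5$.

For $|\bm x|\leq\rho$, the function $f=\bm x\cdot\bm e$ obeys $|f|\leq L^{-2}$. Along a geodesic it is a trigonometric polynomial of degree at most $L$, so Bernstein's inequality gives $|f''|\leq1$. Let $g_j(\bm x)$ be the endpoint of the geodesic that leaves $h_j$ with velocity $\nabla f(j,h_j)$ and runs for unit time. Then $f(j,g_j)\geq f(j,h_j)+\frac12|\nabla f(j,h_j)|^2$. The continuous map $\bm V(\bm x)=M^{-1}\sum_j\bm e(j,g_j(\bm x))$ therefore satisfies
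\begin{equation}
\bm x\cdot\bm V\geq\bm x\cdot\bm y+\tfrac12\bm x\cdot\Gamma\bm x\geq-\rho^2/5+\rho^2/2>0
\end{equation}
on the sphere $|\bm x|=\rho$. By Brouwer's theorem, $\bm V$ has a zero in the ball. At that zero Eq.~\eqref{eq:design} holds.

{\it Changing frames with a bounded drive.} A real change of frame takes time and collects noise. We now arrange that all the required changes collect the \emph{same} noise through order $N$, so that they can serve as the blocks themselves. This extends the balance pairs of Refs.~\cite{DCG,CDCG} to high order and to many rotations at once. We write $\simeq$ for equality through order $\lambda^N$.

Let a path have propagator $v(\lambda)$. Slowing it by a factor $\sigma\geq1$ lowers the amplitude and gives $v(\sigma\lambda)$. Retracing it reverses the drive and gives $\bar v(\lambda)=v(-\lambda)^{-1}$. Starting the same drive from another frame, $g(t)\to g(t)G$, gives $v^G$.

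We need an identity between two products that both run forward in time. It is a period-three variant of the polygon cancellation of Murota, Dai and Koczor~\cite{MDK}, and its proof uses their idea of rotating the polygon. Durations that follow a sine go back to Refs.~\cite{UDD,RUDD}.

Let $p$ be the least odd integer above $N$, and let $B=3p$. Put $c_j=\bar v,v,1$ for $j\equiv0,1,2\pmod3$, so that $\bar c_j=c_{1-j}$. Define
\begin{equation}
C(\alpha)=F_B\cdots F_1,\qquad F_j=c_j\big(\lambda\sin(\alpha+2\pi j/B)\big).
\end{equation}
At $\alpha=-\pi/B$ we have $F_{B+1-j}=F_j^{-1}$, and the middle factor is $1$. Hence $C(-\pi/B)=1$. Moreover, $C(\alpha+2\pi/p)$ is $C(\alpha)$ conjugated by $F_3F_2F_1=1+O(\lambda)$.

Suppose that $\lambda^kC_k(\alpha)$, with $k\leq N$, is the lowest term of $C-1$ that does not vanish identically. Conjugation leaves this term unchanged, so $C_k$ has period $2\pi/p$. It is also a trigonometric polynomial of degree at most $k<p$. It is therefore constant, and equal to $C_k(-\pi/B)=0$, a contradiction. Thus $C(\alpha)\simeq1$ for all $\alpha$.

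Now take $\alpha=0$, where $F_B=1$, and put $h=(B-1)/2$. We move the factors with $j>h$ to the other side, use $\bar c_{-j}=c_{j+1}$ and rescale $\lambda$. This gives
\begin{equation}
\prod_{j=1}^hc_j(\sigma_j\lambda)\simeq\prod_{j=1}^hc_{j+1}(\sigma_j\lambda),\quad
\sigma_j=\frac{\sin(2\pi j/B)}{\sin(\pi/B)},
\label{eq:merge}
\end{equation}
with later factors on the left. Here $\sigma_j\geq1$ and $\sum_j\sigma_j\leq B^2/4$. On both sides $v$ and $\bar v$ alternate. The left side begins with $v$ and the right side with $\bar v$. Since $h\equiv1\pmod3$, both end with $v$.

We claim that any set of at most $2^k$ frames can be joined to the identity by paths of duration at most $t_k=24\pi B^{2k}/\Omega$ whose propagators agree through order $N$, for every $H$.

For $k=0$, write the rotation as three rotations about $x$, $y$ and $x$. Realize each by four pulses, using $R_x(2\theta)=R_x(\theta)R_y(\pi)R_x(-\theta)R_y(-\pi)$ with $|\theta|\leq\pi/2$, and likewise with $x$ and $y$ exchanged. Each pulse can be a smooth bump of duration $2\pi/\Omega$ and height at most $\Omega$. The drive then has zero mean. Slowing, retracing and joining paths preserve this property.

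For the induction step, split the set into two parts $\mathcal F_1$ and $\mathcal F_2$ of size at most $2^k$, with common propagators $w_1$ and $w_2$. Then $v=\bar w_2w_1$ can be realized from any frame in $\mathcal F_1$ to any frame in $\mathcal F_2$, and $\bar v$ in the opposite direction. The left side of Eq.~\eqref{eq:merge} is thus a path from any frame in $\mathcal F_1$ into $\mathcal F_2$. The right side is a path from any frame in $\mathcal F_2$ into $\mathcal F_2$. Appending $w_2$ brings both to the identity, in a total time of at most $(B^2/2+1)t_k\leq t_{k+1}$. This proves the claim.

We apply the claim to the $O(2^{14\nu})$ rotations $q=G'G^{-1}$ found above, and retrace the paths. This yields paths from the identity to each $q$, all with the same propagator $u$ through order $N$. Started in the frame $G$, such a path contributes $u^G$ and ends in $qG=G'$. Joining the paths in the order of Eq.~\eqref{eq:frames} realizes the isotropic product with a closed path. Shifting the initial frame to the identity does not change isotropic coefficients.

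Since $k=14\nu+O(1)$ and $B\leq3(N+2)$, each block lasts at most $2^{28\nu^2+O(\nu)}/\Omega$. Multiplying by the number of blocks gives Eq.~\eqref{eq:A}, and (A) is proved. The last $q$ may also be chosen freely, which implements any desired rotation at the same order and cost.

{\it Suppressing noise in condensates and quantum dots.} Both examples of Ref.~\cite{XZ} are of the form~\eqref{eq:H}. In a spinor condensate, the stray fields may now be quantum operators and may differ from atom to atom. Spin exchange, quadratic Zeeman shifts and dipolar interactions are included. In a quantum dot, $K=1$ and $\bm b=\sum_kA_k\bm I_k$. The interactions between nuclei need not be neglected, because they belong to $H_0$.

Set $\lambda=1$ and $\Lambda=\|H\|$, and suppose that $\Lambda T\leq1$. The Dyson terms beyond order $N$ sum to at most $2/(N+1)!$ in norm. Hence $W$ lies within $4/(N+1)!$ of its Haar average, which is an isotropic contraction. After $m$ periods, any state of the multiplet, with any initial bath state, has fidelity $F$ with
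\begin{equation}
1-F\leq\left[\frac{4m}{(N+1)!}\right]^2 .
\end{equation}
For large $\Omega/\Lambda$, Eq.~\eqref{eq:A} allows $N=\exp(c\sqrt{\ln(\Omega/\Lambda)})$ with a constant $c>0$. Coherence then survives for a number of periods that is doubly exponential in $\sqrt{\ln(\Omega/\Lambda)}$. A period exponential in $N$ would allow only $N=O(\ln(\Omega/\Lambda))$ in this estimate.

{\it Necessary conditions for order $N$.} We turn to (B) and choose units with $T=1$. Define unit vectors $\bm r_\alpha(t)$ by $s_\alpha^{g(t)}=\bm r_\alpha(t)\cdot\bm s$ for $\alpha=x,y,z$, and let $\bm r_0$ be the scalar $1$. For a word $w=\alpha_1\cdots\alpha_k$ in the letters $0,x,y,z$, put
\begin{equation}
S_w(t)=\int_{0<t_1<\dots<t_k<t}\bm r_{\alpha_1}(t_1)\otimes\cdots\otimes\bm r_{\alpha_k}(t_k)\,d^kt .
\end{equation}
This tensor has $m$ indices, one for each nonzero letter. We first show that order $N$ forces $S_w(1)$ to be rotation invariant for all $k\leq N$.

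Take a bath with levels $|0\rangle,\dots,|k\rangle$ and $H=\sum_iX_i\otimes(|i\rangle\langle i-1|+{\rm H.c.})$. Here $X_i=1$ if $\alpha_i=0$, and otherwise $X_i$ is the component $\alpha_i$ of the spin of an atom of our choice. Then $\langle k|W_k|0\rangle=(-i)^kO(S_w(1))$, where the linear map $O$ sends $e_{\beta_1}\otimes\cdots\otimes e_{\beta_m}$ to $s^{(a_m)}_{\beta_m}\cdots s^{(a_1)}_{\beta_1}$.

Equation~\eqref{eq:order} gives $O(S_w(1))P\propto P$, and $O$ intertwines rotations. For every rotation $R$, the tensor $RS_w(1)-S_w(1)$ therefore lies in the invariant subspace $\mathcal K$ of complex tensors $\Xi$ that obey $O(\Xi)P=0$ for all choices of atoms. It suffices to show that $\mathcal K=0$.

Expand $\Xi\in\mathcal K$ in the basis labelled by $\mu_i=-1,0,1$, which corresponds to $s_-,s_z,s_+$. Call $\bm\mu$ \emph{admissible} if all partial sums $\mu_1+\dots+\mu_i$ are nonpositive. Each $+1$ can then be paired with a distinct earlier $-1$. Give every pair its own atom, and every remaining index its own atom, which is possible since $K\geq N$.

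Apply $O(\Xi)$ to the fully polarized state, and project on the state in which only the atoms with an unpaired $-1$ are lowered, each by one step. The result is a nonzero multiple of $\Xi_{\bm\mu}$, plus coefficients in which some pairs $(-1,+1)$ are replaced by $(0,0)$. Those labels are also admissible. By induction on the number of pairs, all admissible coefficients of $\Xi$ vanish.

If $\mathcal K\neq0$, it contains a nonzero lowest-weight vector $\Xi$, and the weight of such a vector is nonpositive. Write $\Xi=\sum_\mu\Xi'_\mu\otimes e_\mu$ and take the largest $\mu$ with $\Xi'_\mu\neq0$. The lowering operator annihilates $\Xi'_\mu$, so it is again a lowest-weight vector. Repeating this step produces a nonzero admissible coefficient, a contradiction. Hence $\mathcal K=0$.

{\it Optimality of Floquet DD.} The invariance just proved forces a long hierarchy of time scales. Repeated integration filters any anisotropic oscillation until it is almost monochromatic. Its beats are again anisotropic and are much slower. Each repetition roughly doubles the order, and no beat can be slower than the whole drive. We now make this quantitative.

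Let $I\varphi(t)=\int_0^t\varphi$. We call a nonzero function $\varphi$ on $[0,1]$ a \emph{signal of degree $n$} if
\begin{equation}
I\varphi=\sum_{1\leq|w|\leq n}L_wS_w ,
\end{equation}
where the $L_w$ are linear maps that intertwine rotations, with values in a finite-dimensional real orthogonal representation $\mathcal E$ that has no invariant vector. Since $IS_w=S_{w0}$, the function $I\varphi$ is a signal of degree $n+1$. By the previous section, $I^j\varphi$ vanishes at both ends of $[0,1]$ for $1\leq j\leq N-n+1$.

We extend signals by zero to the real line. For a signal of finite total variation $\Var\varphi$, we define the time scale
\begin{equation}
\tau(\varphi)=\|\varphi\|_1/\Var\varphi\leq\tfrac12 ,
\label{eq:tau}
\end{equation}
where the bound follows from $\|\varphi\|_\infty\leq\frac12\Var\varphi$. For example, $\bm r_z$ is a signal of degree $1$ with $\tau\geq1/(\vartheta+2)$.

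Let $\varphi$ have degree $n$ and time scale $\tau\geq2^{-k}$, with $k$ a positive integer. Let $m\geq6k$ be an integer with $n+k+m\leq N$. We construct, in three steps, a signal $\Phi$ of degree $2(n+k+m)+1$ with
\begin{equation}
\tau(\Phi)\geq\frac{\sqrt m}{24k^{3/2}}\,\tau .
\label{eq:slow}
\end{equation}

First, consider the ratios $\eta_j=\|I^{j+1}\varphi\|_2/\|I^j\varphi\|_2\in(0,1]$. For $j<k+m$, integration by parts gives $\|I^{j+1}\varphi\|_2^2=-\langle I^j\varphi,I^{j+2}\varphi\rangle$. By the Cauchy--Schwarz inequality, $\eta_j\leq\eta_{j+1}$.

Average $\varphi$ successively $k$ times over a centered window of width $\tau/k$. This averages translates by at most $\tau/2$, so it changes $\varphi$ by at most $\frac\tau2\Var\varphi=\frac12\|\varphi\|_1$ in $L^1$. The result is also $(k/\tau)^k$ times a $k$th finite difference of $I^k\varphi$. Therefore
\begin{equation}
\tfrac12\|\varphi\|_1\leq(2k/\tau)^k\|I^k\varphi\|_1\leq(2k/\tau)^k\|I^k\varphi\|_2 .
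\end{equation}
Together with $\|\varphi\|_2\leq\|\varphi\|_\infty\leq\|\varphi\|_1/2\tau$, this gives $\eta_0\cdots\eta_{k-1}\geq\tau(\tau/2k)^k\geq(\tau/4k)^k$. Hence $\eta_k\geq\tau/4k$.

Second, $\eta_{k+m}/\eta_k\leq4k\,2^k\leq8^k$. Some $j$ with $k\leq j<k+m$ thus obeys $(\eta_{j+1}/\eta_j)^2\leq2^{6k/m}\leq1+6k/m$. Put $Y=I^{j+2}\varphi$ and $\omega=1/\eta_j$. Using $\langle Y'',Y\rangle=-\|Y'\|_2^2$, we find
\begin{equation}
\|Y''+\omega^2Y\|_2^2=\Big(\frac{\eta_{j+1}^2}{\eta_j^2}-1\Big)\|Y''\|_2^2\leq\frac{6k}m\,\omega^2\|Y'\|_2^2 .
\label{eq:osc}
\end{equation}
So $Y$ moves almost as an isotropic harmonic oscillator.

Third, we form the tensor that such an oscillator conserves. Let $Z=Y'+i\omega Y$, which satisfies $Z'-i\omega Z=Y''+\omega^2Y$ and $|Z|\geq|Y'|$. Let $\Phi(t)$ be the Hermitian matrix $ZZ^\dagger$ minus its Haar average, with the Hilbert--Schmidt norm.

The entries of $Z$ involve words of length at most $n+k+m$. Splitting the integration domain writes $S_w\otimes S_{w'}$ as a sum of $S_{w''}$ over the shuffles of $w$ and $w'$, with permuted indices~\cite{Ree}. Hence $\Phi$ is a signal of the stated degree. It is Lipschitz and vanishes at both ends. Since $(ZZ^\dagger)'=(Z'-i\omega Z)Z^\dagger+{\rm H.c.}$, and removing the average is an orthogonal projection, Eq.~\eqref{eq:osc} gives
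\begin{equation}
\Var\Phi\leq2\sqrt{6k/m}\;\omega\|Z\|_2^2 .
\end{equation}

The Haar average of $ZZ^\dagger$ is positive semidefinite and has trace $|Z|^2$. Its eigenspaces are representations of $SO(3)$ without invariant vectors, so each has dimension at least three. Its squared norm is therefore at most $|Z|^4/3$, and
\begin{equation}
\|\Phi\|_1\geq\sqrt{2/3}\;\|Z\|_2^2 .
\label{eq:beat}
\end{equation}
Thus $\tau(\Phi)\geq\frac16\eta_j\sqrt{m/k}$. With $\eta_j\geq\tau/4k$, this is Eq.~\eqref{eq:slow}.

We now iterate with $k=\lceil\log_2^2N\rceil$. If $\vartheta+2>2^k$, Eq.~\eqref{eq:B} already holds. Otherwise we start from $\bm r_z$ and use $m_i=576k^32^i$ in step $i=0,1,\dots$. Step $i$ multiplies the time scale by at least $2^{i/2}$, so the condition $\tau\geq2^{-k}$ persists. The degrees obey $n_0=1$ and $n_{i+1}\leq2n_i+4m_i$, which gives $n_i\leq2^i(1+1152k^3i)$. Step $i$ is allowed whenever $n_{i+1}\leq N$, so we can make $\ell=\log_2N-O(\log\log N)$ steps. Equation~\eqref{eq:tau} then requires
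\begin{equation}
\frac{2^{\ell(\ell-1)/4}}{\vartheta+2}\leq\frac12 ,
\end{equation}
and (B) is proved.

Equation~\eqref{eq:beat} also shows why quadratic DD escapes this bound. A qubit needs only invariance under the $\pi$ rotations about three axes. The irreducible representations of that group are one-dimensional, so an oscillation need not produce noninvariant beats. Under the full rotation group it always does.

{\it Conclusions and outlooks.} A smooth two-axis drive at zero bias protects any spin, and the collective spin of any ensemble, to order $N$ in a time $N^{O(\log N)}/\Omega$. For ensembles of at least $N$ atoms this scaling cannot be improved, even with a bias field or ideal pulses.

The result is asymptotic, and several questions remain. The constants $1/4$ and $35$ are far apart, and the construction is too long for present experiments. The rotations in Eq.~\eqref{eq:design} are independent of the noise, but they come from an existence proof rather than a closed formula. We have assumed an exact drive, and the norm $\Lambda$ in the fidelity bound grows with the ensemble. Finally, the lower bound does not apply to a fixed small system. It would be interesting to know whether a single spin $J\geq3$ already requires superpolynomial time.

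\begin{thebibliography}{99}
\bibitem{VKL} L. Viola, E. Knill, and S. Lloyd, Phys. Rev. Lett. \textbf{82}, 2417 (1999).
\bibitem{Zanardi} P. Zanardi, Phys. Lett. A \textbf{258}, 77 (1999).
\bibitem{UDD} G. S. Uhrig, Phys. Rev. Lett. \textbf{98}, 100504 (2007); W. Yang and R.-B. Liu, Phys. Rev. Lett. \textbf{101}, 180403 (2008).
\bibitem{QDD} J. R. West, B. H. Fong, and D. A. Lidar, Phys. Rev. Lett. \textbf{104}, 130501 (2010); Z.-Y. Wang and R.-B. Liu, Phys. Rev. A \textbf{83}, 022306 (2011).
\bibitem{KM} L. Kim and M. Marvian, High-order dynamical decoupling in the weak-coupling regime, arXiv:2602.05343.
\bibitem{Euler} L. Viola and E. Knill, Phys. Rev. Lett. \textbf{90}, 037901 (2003); X. Yang and J. Li, Dynamical decoupling via continuous unitary design, arXiv:2611.22933.
\bibitem{XZ} P. Xu and J. Zhang, Floquet dynamical decoupling at zero bias, arXiv:2305.07847.
\bibitem{CDCG} K. Khodjasteh, D. A. Lidar, and L. Viola, Phys. Rev. Lett. \textbf{104}, 090501 (2010). For a recent application see L. Kim and M. Marvian, arXiv:2603.15502.
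\bibitem{Platonic} C. Read, E. Serrano-Ens\'astiga, and J. Martin, Platonic dynamical decoupling sequences for interacting spin systems, arXiv:2409.04974.
\bibitem{DS} M. Dud\'ik and L. J. Schulman, J. Combin. Theory Ser. A \textbf{103}, 337 (2003).
\bibitem{BV} A. Bondarenko and M. Viazovska, SIAM J. Discrete Math. \textbf{24}, 207 (2010); A. Bondarenko, D. Radchenko, and M. Viazovska, Ann. of Math. \textbf{178}, 443 (2013).
\bibitem{DCG} K. Khodjasteh and L. Viola, Phys. Rev. Lett. \textbf{102}, 080501 (2009).
\bibitem{MDK} K. Murota, J. W. Dai, and B. Koczor, Product formulae with exponentially improved overhead, arXiv:2611.37887.
\bibitem{RUDD} G. S. Uhrig and S. Pasini, New J. Phys. \textbf{12}, 045001 (2010).
\bibitem{Ree} R. Ree, Ann. of Math. \textbf{68}, 210 (1958).
\end{thebibliography}

\end{document}
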